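\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[noadjust]{cite}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cf}[2]{\left\lceil\frac{#1}{#2}\right\rceil}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Optimal cyclic codes with hierarchical locality:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Barg constructed cyclic locally recoverable codes with any number of
levels of hierarchy, and gave arithmetic conditions under which the code and all
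its local codes are optimal. We give a short proof of this theorem. The codes are
described by their nonzeros, following Sasidharan, Agarwal, and Kumar, so the
dimensions hold by construction. The distance comes from an inequality for
mixed-radix expansions whose digits may be negative, and optimality comes from a
single summation. We also correct a dimension count that can fail when the
optimality conditions are not met, and we find the exact distance for all parameters.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Hierarchical locality: basic definitions}

A locally recoverable (LRC) code lets a storage system rebuild a lost symbol from
a few other symbols \cite{GHSY}. In a code with hierarchical locality (an H-LRC
code) the repair groups are nested, and a group that suffers too many erasures is
repaired within a larger one. This notion is due to Sasidharan, Agarwal, and
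Kumar \cite{SAK}.

\begin{definition}[\sc H-LRC codes]\label{def:hlrc}
Let $0<r_1<\dots<r_h<k$ and $1<\delta_1\le\dots\le\delta_h$. A linear $[n,k]$
code has hierarchical locality $(r_1,\delta_1),\dots,(r_h,\delta_h)$ if each
coordinate lies in the support of a restriction of the code that has dimension at
most $r_h$, distance at least $\delta_h$, and, when $h>1$, hierarchical locality
$(r_1,\delta_1),\dots,(r_{h-1},\delta_{h-1})$.
\end{definition}

Throughout we put $r_0=\delta_0=\Delta_0=1$ and $\Delta_l=\delta_l-\delta_{l-1}$
for $l\ge1$. By \cite[Theorem~3.1]{SAK}, the distance $d$ of such a code satisfies
\begin{equation}\label{eq:bound}
n\ \ge\ \sum_{l=0}^{h}\cf{k}{r_l}\Delta_l+(d-\delta_h).
\end{equation}
This is usually written as an upper bound on $d$, and for $h=0$ it is the
Singleton bound. A code is \emph{optimal} if \eqref{eq:bound} is an equality. It is
\emph{strongly optimal} if, in addition, its local codes of each level $i$ are
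optimal codes with $i-1$ levels.

\subsection{Known results and our contribution}

Tamo and Barg \cite{TB} obtained optimal LRC codes by evaluating polynomials on
cosets of a subgroup, and the cyclic case was studied in \cite{TBGC}. The authors
of \cite[Sec.~II-D]{SAK} extended this method to hierarchies. They described their
codes by sets of exponents that are repeated periodically and then truncated.
\emph{We use the same sets.} Their optimality results concern two levels and, for
general $h$, special cases such as $r_1\mid\dots\mid r_h\mid k$. Other
constructions of H-LRC codes appear in \cite{BBV,ZL,LC,DMP}, and quantum versions
in \cite{GKT}.

The main theorem of Chen and Barg \cite[Sec.~II-A]{CB} allows any $h$ and needs no
divisibility among the $r_i$. We know of no proof of it other than theirs. They
prescribe the zeros of the code, obtain locality from codewords of the dual, count
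the zeros by an induction on overlapping sets, and verify optimality by a second
induction. A further argument shows that the local codes have full dimension.

If the nonzeros are prescribed instead, locality and all the dimensions are
immediate, and only the largest exponent has to be estimated. Our new step is
Lemma~\ref{le:digits}, which bounds this exponent using an expansion of $k-1$ in
the radices $r_0,\dots,r_h$. Since negative digits are allowed, no carries need to
be followed. For optimality, we observe that \eqref{eq:bound} is linear in the
numbers $\lceil k/r_l\rceil$. This reduces the computation of
\cite[Appendix~B]{CB} to one summation. The proof consists of
Secs.~\ref{sec:ev} and~\ref{sec:main}, and its only outside ingredient is
\eqref{eq:bound}. Secs.~\ref{sec:exact} and~\ref{sec:long} are supplements. We do
not treat the convolutional encoders or the bi-cyclic codes of \cite{CB}.

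\subsection{The theorem of Chen and Barg}\label{sec:statement}

Fix integers $0<r_1<\dots<r_{h+1}=k$ and $\delta_1\ge2$. Let $n_0=1$,
$n_1=r_1+\delta_1-1$, and $n_{s+1}=\nu_sn_s$ for $1\le s\le h$, where
$\nu_s\ge a_s:=\lceil r_{s+1}/r_s\rceil$ is an integer. Assume that $n=n_{h+1}$
divides $q-1$.

The theorem is stated in terms of the following divisions with remainder. Put
$b_0^{(0)}=0$, and for $1\le s\le h$ put $b_s^{(s)}=a_sr_s-r_{s+1}$ and
\begin{align*}
b_{j+1}^{(s)}&=u_j^{(s)}r_j+b_j^{(s)}, &&0\le b_j^{(s)}<r_j\quad(j=s-1,\dots,1),\\
b_1^{(s)}+b_0^{(s-1)}&=u_0^{(s)}r_1+b_0^{(s)}, &&0\le b_0^{(s)}<r_1.
\end{align*}
To shorten the formulas of \cite{CB}, define $v_j^{(s)}$ for $0\le j<s$ by
\[
v_0^{(s)}=b_0^{(s)}-b_0^{(s-1)},\qquad v_1^{(s)}=u_0^{(s)}+u_1^{(s)},\qquad
v_j^{(s)}=u_j^{(s)}\quad(j\ge2).
\]
Adding up the divisions gives $\sum_{j<l}v_j^{(s)}r_j=b_l^{(s)}$ for $2\le l\le s$,
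and also for $l=s=1$ because $u_0^{(1)}=0$. In particular,
\begin{equation}\label{eq:r}
r_{s+1}=a_sr_s-\sum_{j=0}^{s-1}v_j^{(s)}r_j .
\end{equation}
The \emph{designed distances} $\delta_2,\dots,\delta_{h+1}$ of \cite{CB} are
defined by
\begin{equation}\label{eq:n}
n_{s+1}-\Delta_{s+1}=a_sn_s-\sum_{j=0}^{s-1}v_j^{(s)}n_j ,
\end{equation}
and the \emph{optimality conditions} of \cite{CB} are
\begin{equation}\label{eq:opt}
\cf{r_{s+1}}{r_l}=a_s\cf{r_s}{r_l}-\sum_{j=l}^{s-1}v_j^{(s)}\cf{r_j}{r_l},
\qquad 1\le l<s\le h.
\end{equation}
The designed distances are nondecreasing, as Definition~\ref{def:hlrc} requires.
Indeed, $n_0=r_0$, while $v_j^{(s)}\ge0$ and $n_j\ge r_j$ for $j\ge1$, so
$\Delta_{s+1}\ge\sum_jv_j^{(s)}r_j=b_s^{(s)}\ge0$. Finally, the zeros prescribed in
\cite{CB} are
\begin{equation}\label{eq:Z}
\cZ_1=\{1,\dots,\delta_1-1\},\qquad
\cZ_{s+1}=\{1,\dots,\delta_{s+1}-1\}\cup\bigcup_{m=0}^{\nu_s-1}(\cZ_s+mn_s).
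\end{equation}

\begin{theorem}\label{thm:main}
There are cyclic codes $\cC_1,\dots,\cC_{h+1}$ over $\ff_q$ with the following
properties.

(a) The code $\cC_i$ has length $n_i$, dimension $r_i$, and distance at least
$\delta_i$. For $j<i$ its coordinates split into groups of size $n_j$, and its
restriction to each group is $\cC_j$. Thus $\cC_{h+1}$ is an $[n,k]$ code with
hierarchical locality $(r_1,\delta_1),\dots,(r_h,\delta_h)$.

(b) If \eqref{eq:opt} holds, then $d(\cC_i)=\delta_i$ for all $i$, and $\cC_{h+1}$
is strongly optimal.

(c) If \eqref{eq:opt} holds, then the set of zeros of $\cC_i$ is $\cZ_i$. Thus
$\cC_{h+1}$ is the code of \cite{CB}, and $|\cZ_i|=n_i-r_i$.
\end{theorem}

This collects Propositions~4, 5, 7 and Lemma~6 of \cite{CB}, with one correction.
Proposition~5 there asserts that $|\cZ_i|=n_i-r_i$ even without \eqref{eq:opt},
which is false in general (Example~\ref{ex:fail}). Part (a) shows that cyclic codes
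with the parameters claimed in \cite{CB} nevertheless always exist.

\subsection{Cyclic codes as evaluation codes}\label{sec:ev}

Let $\alpha\in\ff_q$ have order $n$. For $m\mid n$, let $H_m$ be the group of $m$th
roots of unity, listed by the powers of $\alpha_m=\alpha^{n/m}$. For a nonempty set
$E\subseteq\{0,\dots,m-1\}$ put
\[
\ev_m(E)=\Big\{(f(x))_{x\in H_m}\ :\ f(x)=\sum_{e\in E}f_ex^e,\ f_e\in\ff_q\Big\}.
\]
We identify a zero $\alpha_m^t$ of a cyclic code of length $m$ with the exponent
$t\in\{1,\dots,m\}$. The following facts are standard; cf.~\cite{TB,TBGC}.

\begin{lemma}\label{le:ev}
The code $\ev_m(E)$ is cyclic, with dimension $|E|$, distance at least $m-\max E$,
and zeros $\{t: m-t\notin E\}$. If $m'\mid m$, then its restriction to any coset of
$H_{m'}$ in $H_m$ is $\ev_{m'}(E\bmod m')$.
\end{lemma}

\begin{proof}
A nonzero $f$ has at most $\max E<m$ roots, which gives the dimension and the
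distance. The substitution $f(x)\mapsto f(\alpha_mx)$ is a cyclic shift. The zeros
are read from $\sum_{x\in H_m}f(x)x^t=mf_{m-t}$, where $f_e=0$ for $e\notin E$.
Finally, $(\beta y)^e=\beta^ey^{e\bmod m'}$ for $\beta\in H_m$ and $y\in H_{m'}$.
\end{proof}

\section{Cyclic codes with hierarchy}

\subsection{Construction and optimality}\label{sec:main}

Put $P_0=\zz$. For $1\le i\le h+1$ let
\[
E_i=\{\text{the $r_i$ smallest nonnegative elements of }P_{i-1}\},\qquad
P_i=E_i+n_i\zz,\qquad \cC_i=\ev_{n_i}(E_i).
\]
Here $E_i\subseteq[0,n_i)$, because this interval contains $n_1\ge r_1$ elements of
$P_0$ if $i=1$, and $\nu_{i-1}r_{i-1}\ge r_i$ elements of $P_{i-1}$ otherwise. The
sets $E_i$ increase with $i$, and the sets $P_i$ decrease. So for $1\le j<i$ we have
$E_j\subseteq E_i\subseteq P_j$, whence $E_i\bmod n_j=E_j$. Lemma~\ref{le:ev} now
gives all of Theorem~\ref{thm:main}(a) except the distance. For that we need to
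bound $\max E_i$.

\begin{lemma}\label{le:digits}
Let $0\le s\le h$, let $c_0,\dots,c_s$ be integers of any sign, and put
$t_l=\sum_{j<l}c_jr_j$. If $t_l<r_l$ for $1\le l\le s$ and $t_{s+1}=r_{s+1}-1$, then
\[
\max E_{s+1}\le\sum_{j=0}^sc_jn_j ,
\]
with equality if all $c_j\ge0$.
\end{lemma}

\begin{proof}
List $P_l$ in increasing order as $\dots<p_l(-1)<p_l(0)=0<p_l(1)<\cdots$. By
periodicity, $p_l(t+r_l)=p_l(t)+n_l$. For $0\le t<r_l$ we have $p_l(t)=p_{l-1}(t)$
by the definition of $E_l$. For $t<0$ we have $p_l(t)\le p_{l-1}(t)$, since
$P_l\subseteq P_{l-1}$. Hence
\[
p_l(t_{l+1})=c_ln_l+p_l(t_l)\le c_ln_l+p_{l-1}(t_l),\qquad 1\le l\le s,
\]
with equality if $t_l\ge0$. Chain these inequalities, starting from
$p_s(t_{s+1})=\max E_{s+1}$ and ending with $p_0(t_1)=c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Define vectors of digits by $c^{(0)}=(r_1-1)$ and
\[
c^{(s)}=\big(c_0^{(s-1)}-v_0^{(s)},\ \dots,\ c_{s-1}^{(s-1)}-v_{s-1}^{(s)},\ a_s-1\big).
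\]
The identities
\[
\sum_jc_j^{(s)}r_j=r_{s+1}-1,\qquad \sum_jc_j^{(s)}n_j=n_{s+1}-\delta_{s+1}
\]
hold for $s=0$, and \eqref{eq:r} and \eqref{eq:n} carry them from $s-1$ to $s$. The
partial sums of $c^{(s)}$ satisfy $t_l<r_l$. Indeed, $t_1=r_1-1-b_0^{(s)}$ by
telescoping. For $l\ge2$, the sum $t_l$ equals $r_l-1$ for $c^{(l-1)}$, and each
later step $s$ lowers it by $b_l^{(s)}\ge0$. Lemmas~\ref{le:ev} and~\ref{le:digits}
therefore give
\begin{equation}\label{eq:dist}
d(\cC_i)\ge n_i-\max E_i\ge\delta_i,\qquad 1\le i\le h+1.
\end{equation}

(b) We claim that
\begin{equation}\label{eq:length}
n_i=\sum_{l=0}^{i}\cf{r_i}{r_l}\Delta_l,\qquad 0\le i\le h+1.
\end{equation}
For $i=0,1$ this is the definition of $n_i$. Suppose that it holds for all $i\le s$.
The equation in \eqref{eq:opt} is also true for $l=0$, where it is \eqref{eq:r}, and
for $l=s$, where it defines $a_s$. Multiplying it by $\Delta_l$ and summing over
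$0\le l\le s$, we get
\[
\sum_{l=0}^{s}\cf{r_{s+1}}{r_l}\Delta_l
=a_sn_s-\sum_{j=0}^{s-1}v_j^{(s)}n_j=n_{s+1}-\Delta_{s+1},
\]
which is \eqref{eq:length} for $i=s+1$. Now \eqref{eq:length} says that the bound
\eqref{eq:bound}, applied to $\cC_i$ as a code with $i-1$ levels, reads
$d(\cC_i)\le\delta_i$. By \eqref{eq:dist}, every $\cC_i$ attains it.

(c) By (b), equality holds throughout \eqref{eq:dist}, so
$E_i=P_{i-1}\cap[0,n_i-\delta_i]$. By Lemma~\ref{le:ev}, $t$ is a zero of $\cC_i$
exactly when $t<\delta_i$ or $-t\notin P_{i-1}$. The second case cannot occur for
$i=1$. For $i>1$ it means that $t$ is congruent modulo $n_{i-1}$ to a zero of
$\cC_{i-1}$. This is the recursion \eqref{eq:Z}.
\end{proof}

\begin{example}
For the parameters $(r_i)=(2,3,5,7)$ and $(n_i)=(3,9,27,81)$ of
\cite[Example~1]{CB}, the set $E_i$ consists of the first $r_i$ terms of
$0,1,3,9,10,27,28$. The distances $n_i-\max E_i$ are $2,6,17,53$.
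\end{example}

\subsection{The exact distance}\label{sec:exact}

Dividing $r_{s+1}-1$ by $r_s$, the remainder by $r_{s-1}$, and so on, gives the
\emph{greedy} expansion $r_{s+1}-1=\sum_{j=0}^sg_jr_j$. It satisfies the hypotheses
of Lemma~\ref{le:digits} and has nonnegative digits. Put
$d_{s+1}=n_{s+1}-\sum_jg_jn_j$ and $d_0=1$. The next statement does not assume
\eqref{eq:opt}.

\begin{proposition}\label{prop:exact}
(i) We have $d(\cC_{s+1})=d_{s+1}$. This is the largest distance of any linear code
of dimension $r_{s+1}$ on $H_{n_{s+1}}$ whose restrictions to the cosets of
$H_{n_j}$ have dimension at most $r_j$ for $1\le j\le s$.

(ii) Take $(r_l,d_l)$ as the locality parameters, and suppose that
$\cC_1,\dots,\cC_s$ are optimal. Then $\cC_{s+1}$ is optimal if and only if
\[
\sum_{j=l}^sg_j\cf{r_j}{r_l}=\cf{r_{s+1}}{r_l}-1
\quad\text{for every $1\le l\le s$ with $d_l>d_{l-1}$.}
\]
\end{proposition}

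The proof is in the Appendix. The following example shows that the count of zeros
in \cite{CB} can fail, and that \eqref{eq:opt} is not necessary for strong
optimality.

\begin{example}\label{ex:fail}
Let $q=37$, $(r_i)=(2,4,6,9)$, and $(n_i)=(3,9,18,36)$. Then $v^{(1)}=(0)$,
$v^{(2)}=(0,1)$, $v^{(3)}=(1,1,0)$, and $(\delta_i)=(2,5,8,12)$. Condition
\eqref{eq:opt} fails for $s=3$, $l=2$. From \eqref{eq:Z},
\[
\cZ_3=\{1,\dots,7,10,11,12,13,16\},\qquad \cZ_4=\cZ_3\cup(\cZ_3+18)\cup\{8,9\},
\]
so $|\cZ_4|=26$, whereas $n_4-r_4=27$. The vector $c^{(3)}=(0,-1,1,1)$ has a negative
digit, and the greedy digits are $(0,1,0,1)$. Here
$E_4=\{0,1,3,4,9,10,18,19,21\}$, and $\cC_4$ is a strongly optimal $[36,9,15]$ code
with locality $(2,2),(4,5),(6,8)$.
\end{example}

\subsection{Codes of unbounded length}\label{sec:long}

The long codes of \cite[Sec.~II-B]{CB}, which use an idea of \cite{LXY}, follow from
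the same formulas. In this subsection we keep only the levels $1,\dots,h$ and assume
that $r_h>1$ and $n_h\mid q-1$. Let $n=q^m-1>n_h$ and $k=nr_h/n_h-1$.

\begin{proposition}
There is a cyclic $[n,k]$ code over $\ff_q$ with distance at least $\delta_h+1$ and
hierarchical locality $(r_1,\delta_1),\dots,(r_h,\delta_h)$. It is strongly optimal
if \eqref{eq:opt} holds for $s<h$ and
$\lceil k/r_l\rceil=(n/n_h)\lceil r_h/r_l\rceil$ for $1\le l<h$.
\end{proposition}

\begin{proof}
Consider $\ev_n(E)$ over $\ff_{q^m}$, where $E=P_h\cap[1,n-1]$. We have $|E|=k$ and
$E\bmod n_j=E_j$, so Lemma~\ref{le:ev} gives the dimension and the local codes. By
\eqref{eq:dist}, $E\subseteq[1,n-\delta_h]$. Hence a nonzero $f$ has at most
$n-\delta_h-1$ nonzero roots, which gives the distance. Since $q\equiv1\pmod{n_h}$,
the set $E$ is closed under multiplication by $q$ modulo $n$. The generator
polynomial therefore lies in $\ff_q[x]$ and defines a $q$-ary code with the same
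global and local parameters.

For optimality, note that $\lceil k/r_h\rceil=n/n_h$. Multiplying \eqref{eq:length}
for $i=h$ by $n/n_h$ gives $n=k+1+\sum_{l=1}^h\lceil k/r_l\rceil\Delta_l$. This is
equality in \eqref{eq:bound} with $d=\delta_h+1$. The local codes are optimal by
Theorem~\ref{thm:main}(b).
\end{proof}

\appendix[Proof of Proposition~\ref{prop:exact}]

(i) By Lemma~\ref{le:digits}, $\sum_jg_jn_j=\max E_{s+1}<n_{s+1}$, so
$d(\cC_{s+1})\ge d_{s+1}$. For the converse we use the rank argument of \cite{GHSY};
a two-level version with the same greedy choice appears in \cite[Sec.~II]{DMP}.
Choose disjoint cosets in $H_{n_{s+1}}$: first $g_s$ cosets of $H_{n_s}$, then
$g_{s-1}$ cosets of $H_{n_{s-1}}$, and so on down to $g_0$ single points. This is
possible because their total size is less than $n_{s+1}$, and at each step the
unused points form a union of cosets of the current subgroup. On the chosen points,
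any code as in the statement has dimension at most $\sum_jg_jr_j=r_{s+1}-1$. So some
nonzero codeword vanishes on them, and its weight is at most $d_{s+1}$.

(ii) Put $D_0=1$ and $D_l=d_l-d_{l-1}$. We have $D_l\ge0$, since a nonzero codeword
is nonzero on some local group. The hypothesis says that
$n_j=\sum_{l\le j}\lceil r_j/r_l\rceil D_l$ for $j\le s$. Therefore
\[
n_{s+1}-d_{s+1}=\sum_{l=0}^sD_l\sum_{j=l}^sg_j\cf{r_j}{r_l},
\]
while optimality of $\cC_{s+1}$ means that this number equals
$\sum_{l=0}^sD_l(\lceil r_{s+1}/r_l\rceil-1)$. The greedy digits satisfy
$\sum_{j\ge l}g_jr_j\ge r_{s+1}-r_l$. Hence each inner sum is at least
$\lceil r_{s+1}/r_l\rceil-1$, with equality for $l=0$. Comparing the two expressions
term by term completes the proof.

\end{document}
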